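\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ph}{\widehat{\mathbb{P}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Continuity and Collapse of One-Dimensional Stochastic Flows under the Yamada--Watanabe Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equation $dX=\sigma(X)\,dB$ has a unique strong solution from every starting point when $\sigma$ is $1/2$-H\"older. We show that these solutions need not have a version that is continuous in the starting point, even if $\sigma$ is bounded away from zero. For every $\alpha\in[1/2,1)$ and an open dense set of positive periodic $\alpha$-H\"older coefficients, the solution at each time $t>0$ is a step function of the starting point. Its expected number of jumps per period is of order $t^{-1/(2-2\alpha)}$ for small $t$. A concave modulus of continuity $\rho$ guarantees a continuous flow if and only if $\int_0^1 r\rho(r)^{-2}dr=\infty$. The same test applied to the $L^2$ oscillation of $\sigma$ already gives a flow of homeomorphisms, and it is exact for a class of lacunary series.
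\end{abstract}

\noindent{\em Keywords:} Stochastic Flows, Yamada--Watanabe Condition, Coalescence.

\noindent{\em AMS 2020 Subject Classification:} 60H10, 60J60, 60G17.

\section{Introduction}\label{intro}

This article studies how the solution of a one-dimensional stochastic differential equation depends on its starting point when the coefficient is not Lipschitz. Let $B$ be a standard real Brownian motion and consider
\begin{equation}\label{sde}
dX^x_t=\sigma(X^x_t)\,dB_t,\qquad X^x_0=x\in\R .
\end{equation}
We call $\sigma$ \emph{admissible} if it is continuous, $\Lambda^{-1}\le\sigma\le\Lambda$ for some $\Lambda\ge1$, and \eqref{sde} has pathwise uniqueness. There is then a unique strong solution for each $x$. Yamada and Watanabe \cite{YW} proved pathwise uniqueness whenever $|\sigma(x)-\sigma(y)|\le\rho(|x-y|)$ for a non-decreasing $\rho$ with $\int_0^1\rho(r)^{-2}dr=\infty$. This covers all H\"older exponents $\alpha\ge1/2$.

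Pathwise uniqueness makes $x\mapsto X^x_t$ continuous in mean square \cite{BMO}. For Lipschitz $\sigma$ the map also has a version that is almost surely continuous, and is in fact a homeomorphism \cite{Kun}. To our knowledge it has remained open whether an almost surely continuous version exists for the non-degenerate coefficients of Yamada and Watanabe. We show that it typically does not, and we determine which moduli of continuity guarantee one.

The solutions are ordered, so they have the non-decreasing, right-continuous version
\[
\varphi_t(x)=\inf\{X^q_t:\ q>x,\ q\text{ rational}\}.
\]
We say that $\sigma$ \emph{generates a flow of homeomorphisms} if, almost surely, $\varphi$ is jointly continuous and every $\varphi_t$ is a homeomorphism of $\R$. We say that the flow \emph{collapses} if, almost surely, $\varphi_t$ is a step function for every $t>0$, that is, it takes finitely many values on each bounded interval. For $1$-periodic $\sigma$, let $N_t$ be the number of jumps of $\varphi_t$ in $(0,1]$ if $\varphi_t$ is a step function, and $N_t=\infty$ otherwise. Write $\osc(\sigma;I)=\sup_I\sigma-\inf_I\sigma$, with the value $0$ when $I$ is empty.

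\begin{theorem}\label{main1}
Let $\alpha\in[1/2,1)$ and $\beta=1/(2-2\alpha)$. Let $\sigma$ be positive and $1$-periodic, and suppose that for some $a,b>0$,
\begin{equation}\label{rough}
a r^\alpha\le\osc(\sigma;[x,x+r])\le b r^\alpha\qquad\text{for all }x\in\R,\ 0<r\le1 .
\end{equation}
Then the flow collapses. There are $c,C>0$ such that $ct^{-\beta}\le\E N_t\le Ct^{-\beta}$ for $0<t\le1$, and almost surely
\[
\lim_{t\downarrow0}\frac{\log N_t}{\log(1/t)}=\beta .
\]
Condition \eqref{rough} holds on an open dense subset of the positive $1$-periodic functions in $C^\alpha$.
\end{theorem}

\begin{remark}\label{noise}
An explicit example is $\sigma(x)=1+\sum_{k\ge0}2^{-\alpha k}\operatorname{dist}(2^kx,\mathbb Z)$. Every version of $x\mapsto X^x_t$ agrees almost surely with $\varphi_t$ on the rationals, and $\varphi_t(1)=\varphi_t(0)+1$. Hence no version is continuous. Using more Brownian motions does not help: the diffusion with generator $\frac12\sigma^2\partial_x^2$ is not the one-point motion of any continuous stochastic flow with independent increments. See Remark \ref{othernoise}.
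\end{remark}

Collapse persists for coefficients that are much closer to Lipschitz. The next theorem locates the threshold.

\begin{theorem}\label{main2}
Let $\rho:[0,\infty)\to[0,\infty)$ be continuous, concave and non-decreasing, and vanish only at $0$.
\begin{enumerate}
\item If $\int_0^1r\rho(r)^{-2}dr=\infty$, then every $\sigma$ with modulus of continuity $\rho$ that is bounded above and below by positive constants generates a flow of homeomorphisms.
\item If $\int_0^1r\rho(r)^{-2}dr<\infty$, then there is a $1$-periodic, $1/2$-H\"older $\sigma:\R\to[\frac12,\frac32]$ with modulus of continuity $\rho$ whose flow collapses.
\end{enumerate}
\end{theorem}

For $\rho(r)=r(\log\frac1r)^\gamma$ near zero, the threshold is $\gamma=1/2$. The integral test is due to Yamada and Ogura \cite{YO}, who proved that its divergence prevents two solutions from meeting. We claim no novelty for part (a). Flows of homeomorphisms have also been constructed under logarithmic moduli \cite{FIZ} and for Sobolev coefficients \cite{Zha}. Whether two given solutions can meet was studied further by Yamada \cite{Yam}, whose criterion covers positive $\sigma\in W^{1,2}_{\rm loc}$, by Ouknine and Rutkowski \cite{OR}, and recently by Larsen \cite{Lar}, who treats cusps and gives counterexamples.

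Discontinuous flows are known in two neighbouring settings. Skew Brownian motion, which in natural scale solves \eqref{sde} with a discontinuous $\sigma$, has a flow that coalesces and bifurcates \cite{BBKM,BK}. Closer to our results, Harris \cite{Har} and Matsumoto \cite{Mat} proved coalescence and collapse for spatially homogeneous flows with rough covariance. Those flows are driven by infinitely many Brownian motions, and the distance between two trajectories is itself a one-dimensional diffusion. For \eqref{sde} the distance $D$ solves no closed equation. Its diffusion coefficient is $\sigma(X+D)-\sigma(X)$, and for periodic $\sigma$ this has zeros at every value of $D$. One therefore has to average over the position $X$. The use of everywhere rough coefficients to make $D$ fluctuate goes back to Barlow's equations without strong solutions \cite{Bar}, which lie below the exponent $1/2$.

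The averaging suggests that the uniform modulus should be replaced by a mean square one. For $L>0$ put
\[
\omega_L(r)^2=\int_\R\osc\big(\sigma;[x,x+r]\cap[-L,L]\big)^2\,dx .
\]

\begin{theorem}\label{main3}
\begin{enumerate}
\item If $\sigma$ is admissible and $\int_0^1r\,\omega_L(r)^{-2}dr=\infty$ for every $L$, then $\sigma$ generates a flow of homeomorphisms.
\item Let
\[
\sigma(x)=c_0+\sum_{k\ge0}b_k2^{-k}\cos(2\pi2^kx+\theta_k),\qquad V_n=1+\sum_{k\le n}b_k^2 .
\]
Suppose that $\sigma>0$ and that, for some $M$, $V_k\le M2^{k-n}V_n$ whenever $k\ge n\ge0$. Then $\sigma$ is admissible. It generates a flow of homeomorphisms if $\sum_n1/V_n=\infty$, and its flow collapses if $\sum_n1/V_n<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) covers admissible $\sigma\in W^{1,2}_{\rm loc}$, for which $\omega_L(r)=O(r)$. It also covers the Zygmund class $|\sigma(x+r)-2\sigma(x)+\sigma(x-r)|\le Cr$. Indeed, the piecewise linear interpolant $\sigma_n$ on $2^{-n}\mathbb Z$ then satisfies $|\sigma-\sigma_n|=O(2^{-n})$, and $\int_{-L}^L(\sigma_n')^2=O(n)$ by orthogonality of the Haar functions. So $\omega_L(r)^2=O(r^2\log\frac1r)$. Thus admissible Zygmund coefficients always give homeomorphisms, while log-Lipschitz ones can collapse by Theorem \ref{main2}. We do not claim a converse to (a) for every individual $\sigma$.
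\end{remark}

Section \ref{prelim} fixes notation and collects standard facts. Section \ref{technical} contains the lemmas, of which the main one is an inequality for chains of Brownian stopping times. In Section \ref{theorems} we state two estimates for a pair of solutions, Proposition \ref{prop}, and deduce the theorems from them. Section \ref{propproof} proves these estimates.

\section{Preliminaries}\label{prelim}

From now on $\sigma$ is admissible, and $B$ is a Brownian motion in a filtration $(\F_t)$ satisfying the usual conditions. We refer to \cite{RY} for the Girsanov and Dambis--Dubins--Schwarz theorems and for Tanaka's formula. The letters $c,C$ denote positive constants that may change from line to line.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $x<y$, then almost surely $X^x\le X^y$ at all times, and the two solutions agree after they first meet.
\item For each $x$, almost surely $\varphi_t(x)=X^x_t$ for all $t$.
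\item If $\sigma$ is $1$-periodic, then almost surely $\varphi_t(x+1)=\varphi_t(x)+1$ for all $t,x$, and $N_t$ is non-increasing. Moreover,
\begin{equation}\label{count}
\E N_t\le\liminf_{n\to\infty}\,2^n\sup_x\Pb\big(X_t^{x+2^{-n}}>X_t^x\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The process that follows $X^y$ until the meeting time and $X^x$ afterwards is a solution started from $y$. Pathwise uniqueness gives (a). For $q>x$, the difference $X^q-X^x$ is a non-negative martingale, so it ever exceeds $\varepsilon$ with probability at most $(q-x)/\varepsilon$. This gives (b).

The periodicity in (c) again follows from uniqueness. Since $\varphi_t$ is monotone and right-continuous, $N_t$ is the increasing limit of
\[
\#\big\{0\le i<2^n:\ \varphi_t((i+1)2^{-n})>\varphi_t(i2^{-n})\big\}.
\]
By (a) these numbers are non-increasing in $t$. Taking expectations gives \eqref{count}.
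\end{proof}

We will often consider a pair of solutions at initial distance $h>0$:
\[
X=X^x,\qquad X'=X^{x+h},\qquad D=X'-X,\qquad \tau(r)=\inf\{s\ge0:D_s=r\}.
\]
The point $x$ may be a bounded $\F_0$-measurable random variable, and is then independent of $B$. The process $D$ is a non-negative martingale absorbed at $0$. While it is positive,
\begin{equation}\label{logD}
d\log D_s=q_s\,dB_s-\tfrac12q_s^2\,ds,\qquad q_s=\frac{\sigma(X'_s)-\sigma(X_s)}{D_s}.
\end{equation}

For a fixed time $t$, let $\Ph$ be the Doob transform $d\Ph=(D_t/h)\,d\Pb$. Under $\Ph$ the law of $x$ is unchanged, $D>0$ on $[0,t]$, and $\widehat B_s=B_s-\int_0^{s\wedge t}q_u\,du$ is a Brownian motion. On $[0,t]$ we have
\begin{equation}\label{logDhat}
d\log D_s=q_s\,d\widehat B_s+\tfrac12q_s^2\,ds .
\end{equation}
By optional stopping,
\begin{equation}\label{bias}
\Ph(H)=\frac rh\,\Pb(H)\qquad\text{for }H\in\F_{\tau(r)},\ H\subset\{\tau(r)\le t\}.
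\end{equation}
Finally, $\omega_L$ is non-decreasing, and it is subadditive by Minkowski's inequality.

\section{Technical Lemmas}\label{technical}

Under $\Ph$ the process $X$ has drift $\sigma(X)q$, which is not bounded uniformly in $D$. A suitable average over $[X,X']$ removes this drift exactly. Fix a $C^2$ function $G$ with $G''=\sigma^{-2}$.

\begin{lemma}\label{mart}
On $[0,t]$, the process $Y=(G(X')-G(X))/D$ is a $\Ph$-martingale with
\[
\Lambda^{-6}\le \frac{d\langle Y\rangle_s}{ds}\le\Lambda^6 .
\]
We have $Y_s=G'(\xi_s)$ for some $\xi_s\in[X_s,X'_s]$, and $Y_0$ is a function of $x$ with derivative at least $\Lambda^{-2}$.
\end{lemma}

\begin{proof}
Under $\Pb$, both $G(X)$ and $G(X')$ have drift $\frac12ds$, so their difference has none. It\^o's formula for the quotient therefore gives $dY=\eta\,(dB-q\,ds)=\eta\,d\widehat B$ for some process $\eta$. To estimate $\eta$, write $Y=F(X,X')$ with
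\[
F(x,x')=\int_0^1G'\big((1-u)x+ux'\big)\,du .
\]
Both partial derivatives of $F$ lie in $[\Lambda^{-2}/2,\Lambda^2/2]$. Hence $\eta=F_x\sigma(X)+F_{x'}\sigma(X')$ lies in $[\Lambda^{-3},\Lambda^3]$. The other two claims also follow from the formula for $F$.
\end{proof}

The next lemma is deterministic. Let $g\ge0$ satisfy $0<\int g\le1$, and let $b>0$. For each $x$ there is a unique $w(x)>0$ such that
\begin{equation}\label{defw}
w(x)\int_{x-w(x)}^{x+w(x)}g(z)\,dz=b .
\end{equation}

\begin{lemma}\label{cover}
For every $\delta\in(0,1]$ and every finite measure $\nu$ on $\R$,
\[
\iint w(x)\,\mathbf 1_{\{|x-y|\le\delta w(x)\}}\,\nu(dx)\nu(dy)\ge\frac{\delta b}{32}\,\nu(\R)^2 .
\]
\end{lemma}

\begin{proof}
The interval of radius $w(x)+|x-y|$ around $y$ contains the interval of radius $w(x)$ around $x$, so $w$ is $1$-Lipschitz. Since $g$ is integrable, $w(x)\to\infty$ as $|x|\to\infty$.

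Choose $x_1,x_2,\dots$ successively, where $x_i$ minimizes $w$ on the closed set
\[
F_i=\{x:\ |x-x_j|\ge w(x)+w(x_j)\text{ for all }j<i\},
\]
and stop if $F_i$ is empty. The open intervals of radius $w(x_i)$ around the $x_i$ are disjoint, so $\sum_ib/w(x_i)\le1$. In particular $w(x_i)\to\infty$ if the procedure never stops. Thus every $x$ belongs to $F_i\setminus F_{i+1}$ for some $i$, and then $w(x)\ge\max\{w(x_i),|x-x_i|/2\}$. It follows that
\[
\int_\R\frac{dx}{w(x)^2}\le\sum_i\frac8{w(x_i)}\le\frac8b .
\]

As $w$ grows at most linearly, we can partition $\R$ into bounded intervals $I_j$ with $\int_{I_j}dx/w=\delta/2$. Put $w_j=\inf_{I_j}w$. Since $|(\log w)'|\le1/w$, we have $w\le2w_j$ on $I_j$. Therefore $|I_j|\le\delta w_j$ and $\int_{I_j}w^{-2}\ge\delta/(4w_j)$, so that $\sum_j1/w_j\le32/(\delta b)$. By the Cauchy--Schwarz inequality, the double integral is at least
\[
\sum_jw_j\,\nu(I_j)^2\ge\frac{\nu(\R)^2}{\sum_j1/w_j}\ge\frac{\delta b}{32}\,\nu(\R)^2. \qedhere
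\]
\end{proof}

We now bound how much a Brownian motion can collect from a sequence of additive functionals, used one after another. If all the functions $g_k$ below were equal, the occupation formula would suffice. The point is that they may be concentrated in different places. The proof uses the potentials $\E|W_T-y|$, familiar from Skorokhod embedding \cite{CW}.

\begin{lemma}\label{chain}
Let $W$ be a Brownian motion in some filtration, with $W_0$ bounded and of density at most $M$. Let $T_0\le T_1\le\dots\le T_n\le t$ be stopping times. Suppose that $g_k\ge0$, $\int g_k\le1$, $a_k>0$ and
\[
\Pb\Big(\int_{T_{k-1}}^{T_k}g_k(W_s)\,ds\ge a_k\Big)\ge p>0\qquad\text{for }k=1,\dots,n .
\]
Then $\sum_{k=1}^na_k\le2^{18}p^{-5}Mt$.
\end{lemma}

\begin{proof}
Let $\nu_k$ be the law of $W_{T_k}$, and set
\[
U_k(y)=\E|W_{T_k}-y|,\qquad e_k=\int U_k\,d\nu_k .
\]
The functions $U_k$ increase with $k$. Since $\int U_j\,d\nu_k=\int U_k\,d\nu_j$,
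\begin{equation}\label{energy}
e_k-e_j=\int(U_k-U_j)\,d(\nu_k+\nu_j).
\end{equation}
Each $W_s$ has density at most $M$, so Tanaka's formula gives
\[
U_n(y)-U_0(y)\le\E|W_t-y|-\E|W_0-y|\le Mt .
\]
Hence $e_n-e_0\le2Mt$. It remains to prove that $e_k-e_{k-1}\ge2^{-17}p^5a_k$.

Write $S=T_{k-1}$ and $T=T_k$. The hypothesis forces $\int g_k>0$. Define $w$ by \eqref{defw} with $g=g_k$ and $b=pa_k/2$. Let $\theta$ be the first time after $S$ at which $|W-W_S|=w(W_S)$. Then
\[
\E\Big[\int_S^\theta g(W_s)\,ds\,\Big|\,\F_S\Big]=\int\big(w(W_S)-|z-W_S|\big)_+\,g(z)\,dz\le b .
\]
By Markov's inequality, the integral up to $\theta$ reaches $a_k$ with probability at most $p/2$. Thus $\Pb(T\ge\theta)\ge p/2$, and the event
\[
A=\{\Pb(T\ge\theta\mid\F_S)\ge p/4\}
\]
has probability at least $p/4$. On $A$, for every $y$,
\[
\E\big[|W_T-y|\,\big|\,\F_S\big]-|W_S-y|
\ge\E\big[|W_{T\wedge\theta}-W_S|\,\big|\,\F_S\big]-2|W_S-y|
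\ge\frac p4w(W_S)-2|W_S-y| .
\]
Off $A$, the left side is still non-negative. Put $\delta=p/16$ and $\nu=\Pb(W_S\in\cdot\,,A)$. We obtain
\[
U_k(y)-U_{k-1}(y)\ge\frac p8\int w(x)\,\mathbf 1_{\{|x-y|\le\delta w(x)\}}\,\nu(dx).
\]
As $\nu\le\nu_{k-1}$, identity \eqref{energy} and Lemma \ref{cover} give
\[
e_k-e_{k-1}\ge\frac p8\cdot\frac{\delta b}{32}\cdot\Big(\frac p4\Big)^2=2^{-17}p^5a_k. \qedhere
\]
\end{proof}

The last two lemmas are used to prove collapse. For $r>0$ and $\varepsilon\in(0,1/2]$, define the bounded continuous function
\[
g_{r,\varepsilon}(z)=r^{-2}\inf_{|r'-r|\le\varepsilon r}\big(\sigma(z+r')-\sigma(z)\big)^2 .
\]

\begin{lemma}\label{exit}
Let $\kappa,\ell>0$, and suppose that $\int_Ig_{r,\varepsilon}\ge\kappa/\ell$ for every interval $I$ of length $\ell$. Let $S\le T$ be stopping times, with $S$ finite, such that $|D_s-r|\le\varepsilon r$ for $S\le s<T$. Then, with $C_0=2\Lambda^2(2+\Lambda^2/\kappa)$,
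\[
\E\big[e^{\lambda(T-S)}\,\big|\,\F_S\big]\le1+2C_0\ell^2\lambda\qquad\text{for }0\le\lambda\le\frac1{2C_0\ell^2}.
\]
\end{lemma}

\begin{proof}
Write $g=g_{r,\varepsilon}$, $\E_S=\E[\,\cdot\mid\F_S]$ and $T'=T\wedge(S+N)$. Since $|D_{T'}-D_S|\le r$ and $d\langle D\rangle_s\ge r^2g(X_s)\,ds$ on $[S,T')$,
\begin{equation}\label{gbound}
\E_S\int_S^{T'}g(X_s)\,ds\le1 .
\end{equation}
Let $\Psi''=2g$, with $\Psi(X_S)=\Psi'(X_S)=0$. The integral of $g$ over an interval of length $u$ is at least $(\kappa/\ell)(u/\ell-1)$. Hence, with $u=|y-X_S|$,
\[
\Psi(y)\ge\kappa\Big(\frac{u^2}{\ell^2}-\frac{2u}\ell\Big)\ge\kappa\Big(\frac{u^2}{2\ell^2}-2\Big).
\]
It\^o's formula and \eqref{gbound} now give
\[
\Lambda^2\ge\E_S\Psi(X_{T'})\ge\kappa\Big(\frac{\E_S[T'-S]}{2\Lambda^2\ell^2}-2\Big).
\]
Letting $N\to\infty$, we get $\E_S[T-S]\le C_0\ell^2$. The same bound holds with $(S+s)\wedge T$ in place of $S$.

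We finish with Khasminskii's argument. In the identity
\[
(T-S)^k=k!\int_{0<s_1<\dots<s_k}\mathbf 1_{\{S+s_k<T\}}\,ds_1\cdots ds_k,
\]
integrate out $s_k,\dots,s_1$ in turn, conditioning each time. This gives $\E_S(T-S)^k\le k!\,(C_0\ell^2)^k$, and summing the exponential series proves the claim.
\end{proof}

\begin{lemma}\label{walk}
Let $Z$ be a random walk on $\mathbb Z$ with steps $-1$ and $+1$, of probabilities $p\in(0,1/2)$ and $1-p$, started at a level $Z_0\ge j$. Let $a_j\ge a_{j+1}\ge\dots\ge0$ be summable. There are $c,C$ depending only on $p$ such that, for all $u\ge0$,
\[
\Pb\Big(\sum_{i:\,Z_i\ge j}a_{Z_i}>C\sum_{k\ge j}a_k+ua_j\ \Big|\ Z\text{ visits }j\Big)\le Ce^{-cu}.
\]
\end{lemma}

\begin{proof}
Put $\mu=1-2p$. Consider first an unconditioned nearest-neighbour walk with drift $\mu$ or $-\mu$ and any starting point. Let $k\ge1$. If the walk visits $[j,j+k)$ more than $3k/\mu+u/2$ times, then it is in this window $i$ steps after first entering it, for some $i\ge2k/\mu+u/2$. By Hoeffding's inequality, this has probability at most
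\[
\sum_{i\ge2k/\mu+u/2}e^{-\mu^2i/8}\le Ce^{-c(k+u)}.
\]
The conditioned walk has drift $-\mu$ until it reaches $j$, and drift $\mu$ afterwards. Apply the bound to both pieces and sum over $k$. Outside an event of conditional probability at most $Ce^{-cu}$, the number $n_k$ of visits to $[j,j+k)$ is at most $6k/\mu+u$ for all $k\ge1$. In that case
\[
\sum_{i:\,Z_i\ge j}a_{Z_i}=\sum_{k\ge1}(a_{j+k-1}-a_{j+k})\,n_k\le\frac6\mu\sum_{k\ge j}a_k+ua_j. \qedhere
\]
\end{proof}

\section{Continuity and Collapse of the Flow $\varphi_t$}\label{theorems}

All three theorems follow from the next proposition. Given $t$ and $L$, let $H(r)$ be the event that $\tau(r)\le t$ and that $X$ and $X'$ stay in $[-L,L]$ up to time $\tau(r)$.

\begin{proposition}\label{prop}
Let $(V_k)_{k\ge0}$ be positive numbers.
\begin{enumerate}
\item Suppose that $\omega_L(2^{-k})^2\le4^{-k}V_k$ for all $k$. Let $x$ be uniform on an interval of length at least $1$, let $m\ge0$ and $n\ge m+2$, and put $\Sigma=\sum_{m<k<n}1/V_k$. Then, with $C$ depending only on $\Lambda$,
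\begin{align}
\Pb\big(H(2^{-n})\big)&\le C(t/\Sigma)^{1/6}\qquad\text{if }h=2^{-m},\label{down}\\
\Ph\big(H(2^{-m})\big)&\le C(t/\Sigma)^{1/6}\qquad\text{if }h=2^{-n}.\label{up}
\end{align}
\item Suppose that $(V_k)$ is non-decreasing and $\sum_k1/V_k<\infty$. Suppose also that there are $\varepsilon\in(0,1/2]$, $\kappa>0$ and $n_0\ge0$ such that
\begin{equation}\label{R}
\int_Ig_{r,\varepsilon}(z)\,dz\ge\kappa V_n^{1/2}
\end{equation}
for all $n\ge n_0$, all $r\in(2^{-n-1},2^{-n}]$ and all intervals $I$ of length $V_n^{-1/2}$. Then there is $K$ such that, for every $x$,
\[
\Pb\big(X_t^{x+2^{-n}}>X^x_t\big)\le2^{m-n+1}\qquad\text{whenever }n>m\ge n_0\text{ and }t\ge K\sum_{k\ge m}\frac1{V_k}.
\]
\end{enumerate}
\end{proposition}

We prove it in Section \ref{propproof}. For $1$-periodic $\sigma$, part (b) and \eqref{count} give
\begin{equation}\label{upper}
\E N_t\le2^{m+1}\qquad\text{if }m\ge n_0\text{ and }t\ge K\sum_{k\ge m}1/V_k .
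\end{equation}
Every $t>0$ satisfies this condition for some $m$, and $N_t$ is non-increasing. So the flow of a $1$-periodic $\sigma$ collapses whenever the hypotheses of (b) hold.

\begin{proof}[Proof of Theorem \ref{main3}(a)]
For a given $L$, take $V_k=4^k\omega_L(2^{-k})^2$, or $V_k=1$ if $\omega_L$ vanishes identically. The hypothesis gives $\sum_k1/V_k=\infty$. Thus, for fixed $m$, the bounds \eqref{down} and \eqref{up} tend to zero as $n\to\infty$.

We start with injectivity. Suppose that for some rationals $y<y'$, the solutions $X^y$ and $X^{y'}$ meet by time $t$ with positive probability. For large $L$ they do so inside $[-L,L]$ with positive probability. Take $h=2^{-m}<y'-y$ and $x$ uniform on $[y,y+1]$. When $x\le y'-h$, the pair $X,X'$ is trapped between $X^y$ and $X^{y'}$. Then $\Pb(H(2^{-n}))$ is bounded below uniformly in $n$, contradicting \eqref{down}. Hence, almost surely, every $\varphi_t$ is strictly increasing.

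For continuity, fix $t$, $L$, $m$ and an integer $a\ge2$. Let $h=2^{-n}$, and let $H_y$ be the event $H(2^{-m})$ for the pair started from $y$ and $y+h$. By \eqref{bias} and \eqref{up}, with $x$ uniform on $[-a,a]$,
\[
\frac1h\int_{-a}^a\Pb(H_y)\,dy\longrightarrow0\qquad\text{as }n\to\infty .
\]
We can therefore choose shifts $u_n\in[0,h)$ such that the grid $y_i=-a+u_n+ih$, $0\le i<2a/h$, satisfies $\sum_i\Pb(H_{y_i})\to0$.

Let $\Omega_L$ be the event that $X^{-a}$ and $X^{a+1}$ stay in $[-L,L]$ up to time $t$. On $\Omega_L\setminus\bigcup_iH_{y_i}$, solutions from neighbouring grid points stay within $2^{-m}$ of each other. By monotonicity,
\[
\sup_{s\le t}|\varphi_s(y)-\varphi_s(y')|\le2^{1-m}\qquad\text{for all }y,y'\in[1-a,a]\text{ with }|y-y'|\le h .
\]
Let $n\to\infty$, then $m\to\infty$, then $L\to\infty$. We find that the maps $(\varphi_s)_{s\le t}$ are almost surely equicontinuous on $[1-a,a]$. As $s\mapsto\varphi_s(y)$ is continuous for rational $y$, the field $\varphi$ is jointly continuous.

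Finally, for integers $k\ne0$, Doob's inequality gives $\Pb(\sup_{s\le t}|X^k_s-k|>|k|/2)\le4\Lambda^2t/k^2$. By the Borel--Cantelli lemma, $\varphi_s(y)\to\pm\infty$ as $y\to\pm\infty$ for all $s\le t$. So each $\varphi_s$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The coefficient is admissible by \cite{YW}.

\emph{Collapse and the upper bound.} We check \eqref{R} with $V_n=2^{n/\beta}$. Choose an integer $M$ with $aM^\alpha\ge b+1$, and $\varepsilon\in(0,1/2]$ with $3b\varepsilon^\alpha\le1/(2M)$. Let $r\le1/M$, and let $I'$ be a closed interval of length $Mr$. By \eqref{rough} there are $y<y'$ in $I'$ with $|\sigma(y')-\sigma(y)|\ge a(Mr)^\alpha$. For $i=\lfloor(y'-y)/r\rfloor\le M$ this gives $|\sigma(y+ir)-\sigma(y)|\ge r^\alpha$. Hence there is $z_0$ with $[z_0,z_0+r]\subset I'$ and
\[
|\sigma(z_0+r)-\sigma(z_0)|\ge r^\alpha/M .
\]
For $z\in[z_0,z_0+\varepsilon r]$ and $|r'-r|\le\varepsilon r$, the H\"older bound yields $|\sigma(z+r')-\sigma(z)|\ge r^\alpha/(2M)$. Therefore
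\[
\int_{I'}g_{r,\varepsilon}\ge\frac{\varepsilon r^{2\alpha-1}}{4M^2}.
\]
Now let $r\in(2^{-n-1},2^{-n}]$, so that $r^{2\alpha-2}\ge V_n$. For large $n$, an interval of length $\ell=V_n^{-1/2}=2^{-(1-\alpha)n}$ contains at least $\ell/(2Mr)$ non-overlapping intervals $I'$. This proves \eqref{R} with $\kappa=\varepsilon/(8M^3)$, and the flow collapses. Since $\sum_{k\ge m}1/V_k=C2^{-m/\beta}$, estimate \eqref{upper} gives $\E N_t\le Ct^{-\beta}$ for small $t$. By monotonicity the bound extends to all $t\le1$.

\emph{The lower bound.} Let $t\le1$, $L=4$ and $h=2^{-n}$, and let $x$ be uniform on $[0,1]$. Proposition \ref{prop}(a) applies with $V_k=C2^{k/\beta}$, and then $\Sigma\ge c2^{-m/\beta}$. Before time $\tau(2^{-m})$ we have $D\le1$. If $X$ or $X'$ leaves $[-4,4]$ before that time, the point $\xi$ of Lemma \ref{mart} moves by at least $1$, and $Y$ moves by at least $\Lambda^{-2}$. By Doob's inequality, this happens before time $t$ with $\Ph$-probability at most $Ct$. Together with \eqref{up}, we obtain
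\begin{equation}\label{bigjumps}
\Ph(D_t\ge2^{-m})\le C(t2^{m/\beta})^{1/6}.
\end{equation}
The left side equals
\[
\E\int_0^1\frac{\varphi_t(y+h)-\varphi_t(y)}h\,\mathbf 1_{\{\varphi_t(y+h)-\varphi_t(y)\ge2^{-m}\}}\,dy .
\]
Let $\Delta_m$ be the total size of those jumps of $\varphi_t$ in $(0,1]$ that have size at least $2^{-m}$. Since $\varphi_t$ is a step function, the inner integral equals $\Delta_m$ for all small $h$. By Fatou's lemma, the right side of \eqref{bigjumps} bounds $\E\Delta_m$.

The jumps in $(0,1]$ add up to $1$, so $N_t\le2^{m-1}$ implies $\Delta_m\ge1/2$. Given $s\ge1$, choose $m$ with $s\le2^{m-1}<2s$. Markov's inequality gives
\begin{equation}\label{lowertail}
\Pb(N_t\le s)\le C(ts^{1/\beta})^{1/6}.
\end{equation}
This also holds for $0<s<1$, because $N_t\ge1$. Taking $s$ to be a small multiple of $t^{-\beta}$ gives $\E N_t\ge ct^{-\beta}$.

For $\eta>0$, the upper bound on $\E N_t$ and \eqref{lowertail} show that the probability of $N_t\notin[t^{-\beta+\eta},t^{-\beta-\eta}]$ is summable along $t=2^{-i}$. The almost sure limit follows from the Borel--Cantelli lemma and the monotonicity of $N_t$.

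\emph{Genericity.} Positivity and \eqref{rough} are preserved under perturbations that are small in $C^\alpha$, so the set is open. For density, let $\sigma$ be any positive $1$-periodic function in $C^\alpha$. For a dyadic interval $I=[u,v]$ of length at most $1$, let $e_I$ be the tent function of height $1$ on $I$, and put
\[
c_I(\sigma)=\sigma\Big(\frac{u+v}2\Big)-\frac{\sigma(u)+\sigma(v)}2 .
\]
Then $c_I(e_{I'})=\mathbf 1_{\{I=I'\}}$. Let $s_I=1$ if $c_I(\sigma)\ge0$ and $s_I=-1$ otherwise, and consider the periodic function $f=\delta\sum_Is_I|I|^\alpha e_I$. The sum of the terms with $|I|=2^{-k}$ is bounded by $\delta2^{-\alpha k}$ and has Lipschitz constant $2\delta2^{(1-\alpha)k}$. Hence $\|f\|_{C^\alpha}\le C\delta$. On the other hand,
\[
\osc(\sigma+f;I)\ge|c_I(\sigma+f)|\ge\delta|I|^\alpha .
\]
Every interval of length $r\le1$ contains a dyadic interval of length at least $r/4$, so $\sigma+f$ satisfies \eqref{rough}. It is positive for small $\delta$. The example in Remark \ref{noise} is the case $\sigma\equiv1$, $\delta=1/2$.
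\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(b)]
We have $b_k^2\le V_k\le C2^k$. So $\sigma$ is $1/2$-H\"older, and hence admissible. Write $\|f\|_I^2=|I|^{-1}\int_If^2$ and $O_n(z)=\osc(\sigma;[z-2^{-n},z+2^{-n}])$. We claim that for $0\le j\le n$ and every interval $I$ of length $2^{-j}$,
\begin{equation}\label{lacosc}
\|O_n\|_I\le C2^{-n}\big(2^{j/2}+V_n^{1/2}\big).
\end{equation}
Split the series into three parts. The sum over $k<j$ has Lipschitz constant at most $C2^{j/2}$. The sum over $k>n$ is bounded by
\[
\sum_{k>n}2^{-k}(M2^{k-n}V_n)^{1/2}\le C2^{-n}V_n^{1/2}.
\]
The sum $f$ over $j\le k\le n$ has period $2^{-j}$, and $\|f'\|_I\le CV_n^{1/2}$ by Parseval's identity. Its oscillation on $[z-2^{-n},z+2^{-n}]$ is at most the integral of $|f'|$ over that interval, so Minkowski's inequality completes the proof of \eqref{lacosc}.

Taking $j=0$ gives $\omega_L(2^{-n})^2\le C_L4^{-n}V_n$. If $\sum_n1/V_n=\infty$, Theorem \ref{main3}(a) therefore applies.

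Suppose now that $\sum_n1/V_n<\infty$, so that $V_n\to\infty$. We check \eqref{R}. Let $n$ be large, $r\in(2^{-n-1},2^{-n}]$ and $\ell=V_n^{-1/2}$. Choose $j$ with $\ell/2<2^{-j}\le\ell$, and let $I$ have length $2^{-j}$. Then $2^j\le2V_n^{1/2}\le C2^{n/2}$, so $j<n$. By Parseval's identity, the contribution of the terms $k\ge j$ to $\sigma(\cdot+r)-\sigma$ has squared norm
\[
2\sum_{k\ge j}b_k^24^{-k}\sin^2(\pi2^kr)\ge8r^2\sum_{j\le k<n}b_k^2\ge8r^2\Big(\frac{V_n}{2M}-C2^j\Big).
\]
The contribution of the terms $k<j$ is bounded by $Cr2^{j/2}$. Since $2^j=o(V_n)$, for large $n$ we get
\[
\|\sigma(\cdot+r)-\sigma\|_I\ge r(V_n/M)^{1/2}.
\]
Let $\varepsilon=2^{-s}$ for an integer $s\ge1$. Then
\[
|\sigma(z+r)-\sigma(z)|\le r\,g_{r,\varepsilon}(z)^{1/2}+O_{n+s}(z+r).
\]
By \eqref{lacosc} and $V_{n+s}\le M2^sV_n$, the last term has norm at most $C2^{-s/2}rV_n^{1/2}$, where $C$ does not depend on $s$. Fix $s$ so that this is at most $\frac12r(V_n/M)^{1/2}$. Then $\int_Ig_{r,\varepsilon}\ge|I|V_n/(4M)$. This gives \eqref{R} with $\kappa=1/(8M)$, and the flow collapses.
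\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
In case (a) we also have $\int_0^1\rho^{-2}=\infty$, so $\sigma$ is admissible. Moreover $\omega_L(r)^2\le(2L+1)\rho(r)^2$ for $r\le1$, and Theorem \ref{main3}(a) applies.

In case (b), put $A_n=2^n\rho(2^{-n})$. This sequence is non-decreasing by concavity, and $\sum_nA_n^{-2}<\infty$. We slow its growth by setting
\[
R_n=\min_{0\le k\le n}2^{(n-k)/2}A_k .
\]
Then $R_n\le A_n$, $R_n\le R_{n+1}\le\sqrt2R_n$, and $\sum_nR_n^{-2}\le2\sum_nA_n^{-2}<\infty$.

For $i\ge0$, let $k_i$ be the first $k$ with $R_k\ge2^iR_0$. These indices are distinct. Put $b_{k_i}=\delta2^iR_0$, and $b_k=0$ for all other $k$. Then
\[
\tfrac12\delta R_n\le\max_{k\le n}b_k\le\sum_{k\le n}b_k\le2\delta R_n .
\]
Define $\sigma(x)=1+\sum_kb_k2^{-k}\cos(2\pi2^kx)$. For $2^{-n-1}<r\le2^{-n}$,
\[
|\sigma(x+r)-\sigma(x)|\le2\pi r\sum_{k\le n}b_k+2\delta\sum_{k>n}2^{-k}R_k\le C\delta2^{-n}R_n\le2C\delta\rho(r).
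\]
For small $\delta$, the periodic function $\sigma$ therefore has modulus $\rho$ and takes values in $[\frac12,\frac32]$. The numbers $V_n=1+\sum_{k\le n}b_k^2$ are comparable to $R_n^2$. So they satisfy the growth condition of Theorem \ref{main3}(b), and $\sum_n1/V_n<\infty$. Hence $\sigma$ is $1/2$-H\"older and its flow collapses.
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{propproof}

\begin{proof}[Proof of Proposition \ref{prop}(a)]
We treat both bounds together. Let $\mathbf P$ denote $\Pb$ for \eqref{down} and $\Ph$ for \eqref{up}. Let $H$ be the event in question, and assume that $p=\mathbf P(H)>0$.

In the first case put $Y=\xi=X$, and let $\Phi$ be the identity map. In the second case take $Y$ and $\xi$ from Lemma \ref{mart}, and let $\Phi=G'$. In both cases:
\begin{itemize}
\item $Y=\Phi(\xi)$, with $\xi\in[X,X']$ and $\Lambda^{-2}\le\Phi'\le\Lambda^2$;
\item $Y$ is a $\mathbf P$-martingale on $[0,t]$ with $\Lambda^{-6}\le d\langle Y\rangle_s/ds\le\Lambda^6$;
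\item $Y_0$ is bounded and has density at most $\Lambda^2$.
\end{itemize}
Extend $Y$ beyond $t$ using the increments of $B$. Then $Y_s=W_{\langle Y\rangle_s}$, where $W$ is a Brownian motion in the time-changed filtration.

On $H$, the distance $D$ passes through the dyadic levels between its initial and final values in order. For $m<k<n$, let $S_k=\tau(2^{-k})\wedge t$, and let $S'_k$ be the corresponding time for the next level. Thus $S'_k=\tau(2^{-k-1})\wedge t$ in the first case and $S'_k=\tau(2^{-k+1})\wedge t$ in the second. Taken in the order of passage, the intervals $[S_k,S'_k]$ are consecutive.

Fix $k$, and let $\theta$ be the first time after $S_k$ at which $D\notin(2^{-k-1},2^{-k+1})$. On $H$ we have $\theta\le S'_k$, and $\log D$ changes by $\pm\log2$ between $S_k$ and $\theta$. Suppose that, in addition, $\int_{S_k}^\theta q_s^2\,ds\le p/8$. By \eqref{logD} or \eqref{logDhat}, the martingale part of $\log D$ then moves by at least $\log2-1/16>1/2$, while its quadratic variation grows by at most $p/8$. By Doob's inequality, this has probability at most $p/2$. Hence
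\begin{equation}\label{cost}
\mathbf P\Big(H,\ \int_{S_k}^\theta q_s^2\,ds\ge\frac p8\Big)\ge\frac p2 .
\end{equation}

On $H$, for $S_k\le s\le\theta$, we have $q_s^2\le f_k(\xi_s)$, where
\[
f_k(z)=4^{k+1}\osc\big(\sigma;[z-2^{1-k},z+2^{1-k}]\cap[-L,L]\big)^2 .
\]
By subadditivity, $\int f_k=4^{k+1}\omega_L(4\cdot2^{-k})^2\le64V_k$. So the function
\[
g_k=\frac{f_k\circ\Phi^{-1}}{64\Lambda^2V_k}
\]
has integral at most $1$. After the time change, \eqref{cost} gives
\[
\mathbf P\bigg(\int_{\langle Y\rangle_{S_k}}^{\langle Y\rangle_{S'_k}}g_k(W_u)\,du\ge\frac p{512\Lambda^8V_k}\bigg)\ge\frac p2 .
\]
The limits of integration are stopping times in the time-changed filtration, and they are bounded by $\Lambda^6t$. Lemma \ref{chain} yields $p\Sigma\le Cp^{-5}t$, with $C$ depending only on $\Lambda$. This is the required bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}(b)]
We observe $D$ on a geometric grid. Choose an integer $J\ge1$ with $\gamma:=2^{1/J}\le1+\varepsilon$, and put
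\[
r_j=\gamma^{-j},\qquad v_j=V_{\lfloor j/J\rfloor},\qquad j_0=Jm .
\]
The initial distance is $h=2^{-n}=r_{Jn}$, and $r_{j_0}=2^{-m}$. The assumption on $t$ gives
\begin{equation}\label{tail}
\sum_{j\ge j_0}\frac1{v_j}\le\frac{Jt}K .
\end{equation}
The constants $c,C$ below do not depend on $K,m,n,t$ or $x$.

Set $S_0=0$ and $Z_0=Jn$. If $Z_i=k>j_0$, let $S_{i+1}$ be the first time after $S_i$ at which $D\in\{r_{k-1},r_{k+1}\}$, and define $Z_{i+1}$ by $D_{S_{i+1}}=r_{Z_{i+1}}$. Stop both sequences when $Z$ reaches $j_0$. By \eqref{R}, Lemma \ref{exit} applies to a step from level $k$, with $r=r_k$ and $\ell^2=1/v_k$. In particular, each step takes finite time.

Since $D$ is a martingale, given $\F_{S_i}$ the next step is $-1$ or $+1$ with probabilities
\[
p_-=\frac1{1+\gamma},\qquad p_+=\frac\gamma{1+\gamma},
\]
both at least $1/3$. Thus $Z$ is a random walk with positive drift, stopped at $j_0$, and it is Markov in the filtration $(\F_{S_i})$. For $j_0\le j\le Jn$, it visits $j$ with probability $\gamma^{j-Jn}=h/r_j$.

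For $j_0<j\le Jn$, let $A_j=\{\min_iZ_i=j\}$. On $A_j$ we have $Z_i\to\infty$ almost surely, so $D_{S_i}\to0$. On this event $D_t>0$ therefore implies $S_\infty:=\lim_iS_i>t$. We estimate the probability of this by conditioning on the walk.

Let $\lambda=v_j/(2C_0)$. On $\{Z_i=k\}$ with $k\ge j$, Lemma \ref{exit} gives
\[
\E\big[e^{\lambda(S_{i+1}-S_i)}\mathbf 1_{\{Z_{i+1}=k\pm1\}}\,\big|\,\F_{S_i}\big]\le p_\pm+\frac{v_j}{v_k}\le p_\pm e^{3v_j/v_k}.
\]
Multiplying these bounds along a path of $N$ steps that stays at or above $j$, we find that on such a path
\[
\E\big[e^{\lambda S_N}\,\big|\,Z_0,\dots,Z_N\big]\le\exp\Big(3v_j\sum_{i<N}\frac1{v_{Z_i}}\Big).
\]
By the Markov property, conditioning on the whole walk does not change the left side. Letting $N\to\infty$ and using Markov's inequality, we get on $A_j$
\begin{equation}\label{given}
\Pb(S_\infty>t\mid Z)\le\exp\Big(-\frac{v_jt}{2C_0}+3v_j\sum_{i\ge0}\frac1{v_{Z_i}}\Big).
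\end{equation}

Continue $Z$ after its stopping time with independent steps, and apply Lemma \ref{walk} with $a_k=1/v_k$ and $u=v_jt/(24C_0)$. If $K$ is large enough, \eqref{tail} gives
\[
\Pb\Big(A_j,\ \sum_{i\ge0}\frac1{v_{Z_i}}>\frac t{12C_0}\Big)\le C\,\frac h{r_j}\,e^{-cv_jt}.
\]
On the rest of $A_j$, the right side of \eqref{given} is at most $e^{-v_jt/(4C_0)}$. Since $\Pb(A_j)\le h/r_j$, we conclude that
\[
\Pb(A_j,\ D_t>0)\le C\,\frac h{r_j}\,e^{-cv_jt}.
\]

The sequence $(v_j)$ is non-decreasing, so \eqref{tail} implies $v_jt\ge K(j-j_0)/J$. Summing over $j$, and adding the probability that $Z$ reaches $j_0$, we obtain
\[
\Pb(D_t>0)\le\frac h{r_{j_0}}\Big(1+C\sum_{i\ge1}2^{i/J}e^{-cKi/J}\Big).
\]
For large $K$ this is at most $2h/r_{j_0}=2^{m-n+1}$.
\end{proof}

\begin{remark}\label{othernoise}
Let $(X^x)$ be any family of continuous local martingales in a common filtration, with $X^x_0=x$ and $d\langle X^x\rangle_s=\sigma(X^x_s)^2ds$, such that any two agree after they meet. The Kunita--Watanabe inequality gives
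\[
d\langle D\rangle_s\ge\big(\sigma(X'_s)-\sigma(X_s)\big)^2\,ds .
\]
Lemma \ref{exit} and Proposition \ref{prop}(b) use nothing else about the joint law of the pair. So, for $\sigma$ as in Theorem \ref{main1} or Theorem \ref{main2}(b) and $t>0$, the map $x\mapsto X^x_t$ almost surely takes finitely many values on the dyadic points of each bounded interval. It is unbounded, by the Borel--Cantelli argument in the proof of Theorem \ref{main3}(a), and so it cannot be continuous. The trajectories of a continuous flow with independent increments and one-point generator $\frac12\sigma^2\partial_x^2$ would form such a family. This proves the last claim of Remark \ref{noise}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMO} K. Bahlali, B. Mezerdi and Y. Ouknine. Pathwise uniqueness and approximation of solutions of stochastic differential equations. \emph{S\'eminaire de Probabilit\'es XXXII}, Lecture Notes in Math. 1686, 166--187, 1998.

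\bibitem{Bar} M. T. Barlow. One dimensional stochastic differential equations with no strong solution. \emph{J. London Math. Soc.} 26, 335--347, 1982.

\bibitem{BBKM} M. Barlow, K. Burdzy, H. Kaspi and A. Mandelbaum. Coalescence of skew Brownian motions. \emph{S\'eminaire de Probabilit\'es XXXV}, Lecture Notes in Math. 1755, 202--205, 2001.

\bibitem{BK} K. Burdzy and H. Kaspi. Lenses in skew Brownian flow. \emph{Ann. Probab.} 32, 3085--3115, 2004.

\bibitem{CW} R. V. Chacon and J. B. Walsh. One-dimensional potential embedding. \emph{S\'eminaire de Probabilit\'es X}, Lecture Notes in Math. 511, 19--23, 1976.

\bibitem{FIZ} S. Fang, P. Imkeller and T. Zhang. Global flows for stochastic differential equations without global Lipschitz conditions. \emph{Ann. Probab.} 35, 180--205, 2007.

\bibitem{Har} T. E. Harris. Coalescing and noncoalescing stochastic flows in $R_1$. \emph{Stochastic Process. Appl.} 17, 187--210, 1984.

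\bibitem{Kun} H. Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{Lar} K. Larsen. Strict SDE comparison for cusp coefficients and counterexamples. arXiv:2609.19389, 2026.

\bibitem{Mat} H. Matsumoto. Coalescing stochastic flows on the real line. \emph{Osaka J. Math.} 26, 139--158, 1989.

\bibitem{OR} Y. Ouknine and M. Rutkowski. Strong comparison of solutions of one-dimensional stochastic differential equations. \emph{Stochastic Process. Appl.} 36, 217--230, 1990.

\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\bibitem{Yam} T. Yamada. On the non-confluent property of solutions of one-dimensional stochastic differential equations. \emph{Stochastics} 17, 111--124, 1986.

\bibitem{YO} T. Yamada and Y. Ogura. On the strong comparison theorems for solutions of stochastic differential equations. \emph{Z. Wahrsch. Verw. Gebiete} 56, 3--19, 1981.

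\bibitem{YW} T. Yamada and S. Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11, 155--167, 1971.

\bibitem{Zha} X. Zhang. Stochastic homeomorphism flows of SDEs with singular drifts and Sobolev diffusion coefficients. \emph{Electron. J. Probab.} 16, 1096--1116, 2011.

\end{thebibliography}

\end{document}
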